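# Green's functions which interpolate between two and three dimensions on curved layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a planar layer, Dick's dimensionally hybrid Hamiltonian has a Green's function $\Phi$ which is logarithmic below a length $\ell$ and Coulombic above it. I extend this result to layers of arbitrary shape. If the layer is regular at a scale $R\gg\ell$, its Green's function equals $\Phi$ of the chord distance up to a relative error $\mathcal O(\ell/R)$, uniformly at all separations. The order of this error is optimal.

I also derive a sharp bound which needs no restriction on the curvature or on $\ell$. On every minimal surface, a positive charge distribution has at most the energy predicted by $\Phi$. Among connected layers only the plane gives equality. The bound holds on every surface if the kinetic term of the layer is formed with the Hermitian surface momentum.

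## 1 Introduction

Few two-dimensional systems are flat. On the experimental side, atomically thin crystals wrinkle, fold and roll up, and thin films are grown on curved substrates. On the theoretical side, the passage from two-dimensional to three-dimensional behavior is usually described by a formula for an infinite plane.

Dick [1] obtained this formula by adding a two-dimensional kinetic term to the Hamiltonian of particles in three dimensions. The Green's function on the layer is

$$
\Phi(r)=\frac1{8\ell}\left[\mathbf H_0\!\left(\frac r\ell\right)-Y_0\!\left(\frac r\ell\right)\right],\tag{1}
$$

where $\ell$ measures the weight of the layer term. It behaves like $-\ln(r/\ell)/4\pi\ell$ for $r\ll\ell$ and like $1/4\pi r$ for $r\gg\ell$. The same function had appeared for vortices in superconducting films [2] and for charges in dielectric films [3,4], where it is called the Rytova–Keldysh potential.

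The planar calculation was later extended to sources off the layer at arbitrary energy [5] and to anisotropic films [6]. These works rely on Fourier transformation along the layer. The model itself is known to describe thin, highly conducting shells of general shape [7], but separation of variables is available only for special shapes such as spheres and cylinders. Uniform estimates of Green's functions exist for other singular perturbations [8] and for Robin boundary conditions [9]. For the surface Laplacian alone, Cheng, Li and Yau [10] compared minimal surfaces with the plane. I know of no corresponding result for the hybrid Green's function on a general surface.

The present paper supplies two such results for the Green's function $G$ of a layer $\Sigma$. The first concerns layers which are regular at a scale $R$, in a sense defined in Sec. 2. There are absolute constants $c,C>0$ such that for $\ell\le cR$ and all $x\ne y$ on $\Sigma$

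$$
\bigl|G(x,y)-\Phi(r)\bigr|\le\frac{C\ell}{R\,(r+\ell)}\le 4\pi C\,\frac\ell R\,\Phi(r),\qquad r=|x-y|.\tag{2}
$$

No condition is placed on the topology of the layer, on the number of its sheets, or on its shape at large distances. Dick's formula is the case $R=\infty$.

The second result holds for every $\ell$ and on every minimal surface, however strongly curved. For all charge densities $f\ge0$,

$$
\iint G(x,y)f(x)f(y)\,d\sigma\,d\sigma\le\iint\Phi(|x-y|)f(x)f(y)\,d\sigma\,d\sigma.\tag{3}
$$

It extends to all surfaces once a mean curvature term is included in the Hamiltonian.

Sec. 2 introduces the model. Eq. (2) is proved in Sec. 3, and Eq. (3) in Sec. 4.

## 2 Hybrid Hamiltonians and Green's functions for curved layers

Let $\Sigma\subset\mathbb R^3$ be a smooth, properly embedded surface without boundary. It need not be connected. I write $X$ for points in space, $x,y$ for points on $\Sigma$, $d\sigma$ for the area element, and $\langle\cdot,\cdot\rangle$ for the scalar product in $L^2(\Sigma)$.

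The Hamiltonian of [1] becomes $H=(\hbar^2/2M)\,\mathcal E(\psi^+,\psi)$ with

$$
\mathcal E(u,v)=\int d^3X\,\nabla u\cdot\nabla v+2\ell\int_\Sigma d\sigma\,\nabla_\Sigma u\cdot\nabla_\Sigma v,\qquad 2\ell=\frac M\mu .\tag{4}
$$

Here $M$ is the bulk mass and $\mu$ is the mass per length in the layer. The same form gives the electrostatic energy in the presence of a polarizable sheet. It suffices to consider real functions.

Test functions will be Lipschitz with compact support, and $\mathcal D$ is their completion in the norm $\mathcal E(u,u)^{1/2}$. Charge densities $f$ on $\Sigma$ will be bounded with compact support. The potential $Gf\in\mathcal D$ is defined by $\mathcal E(Gf,v)=\langle f,v\rangle$ for all $v\in\mathcal D$, so that

$$
\langle f,Gf\rangle=\sup_{v\neq0}\frac{\langle f,v\rangle^2}{\mathcal E(v,v)}.\tag{5}
$$

The kernel $G(x,y)$ is the thermal correlation function $\langle\psi(x)\psi^+(y)\rangle_\beta$ in units of $2M/\hbar^2\beta$.

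For the plane $P=\{z=0\}$, with coordinates $X=(\xi,z)$, the potential $\phi$ of a unit charge at the origin has the Fourier transform $e^{-k|z|}/[2k(1+\ell k)]$ along $P$ [1]. Since $(1+\ell k)^{-1}=\int_0^\infty d\tau\,e^{-\tau(1+\ell k)}$, it is a superposition of image charges:

$$
\phi(\xi,z)=\int_0^\infty d\tau\,e^{-\tau}g(\xi,|z|+\ell\tau),\qquad g(X)=\frac1{4\pi|X|},\qquad \Phi(|\xi|)=\phi(\xi,0).\tag{6}
$$

Thus $\Phi(r)$ decreases and $r\Phi(r)$ increases. Jensen's inequality gives $\Phi(r)\ge1/[4\pi(r+\ell)]$, which is the second inequality in (2).

Put $h=\phi-g$ and $s=|X|$. Differentiation of (6) gives, on either side of $P$,

$$
|\nabla^j\phi|\le\frac{C}{s^j(s+\ell)}\quad(j=1,2),\qquad
|\nabla^jh|\le\frac{C\ell}{s^{j+1}(s+\ell)}\quad(j=0,1,2).\tag{7}
$$

Throughout, $C$ denotes absolute constants. Subtraction of the weak equations for $\phi$ and $g$ yields, for every test function $v$,

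$$
\int d^3X\,\nabla h\cdot\nabla v=-2\ell\int_P d^2\xi\,\nabla_P\phi\cdot\nabla_Pv.\tag{8}
$$

I call $\Sigma$ *regular at scale $R$* if, for each $y\in\Sigma$ and suitable Cartesian coordinates centered at $y$, it coincides in the open ball $B(y,R)$ with a graph

$$
z=b(\xi),\qquad |\xi|<R,\qquad b(0)=0,\quad\nabla b(0)=0,\quad\|\nabla^2b\|\le1/R .
$$

This bounds the curvature and keeps different sheets apart.

## 3 Correlations on a weakly curved layer

To prove (2) I choose units with $R=1$ and assume $\ell\le1$. The area of $\Sigma$ in any unit ball is then at most $C$. For any ball $B$ of radius $d\le2$ and $p=1,2$, the Poincaré and trace inequalities give

$$
\int_B|v-v_B|^p+d\int_{\Sigma\cap B}|v-v_B|^p\,d\sigma\le Cd^{\,p}\int_B|\nabla v|^p,\tag{9}
$$

where $v_B$ is the mean over $B$. The same holds with $P$ in place of $\Sigma$.

*The ansatz.* Fix $y\in\Sigma$, use the coordinates centered at $y$, and put

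$$
s=|X-y|,\qquad K_y(X)=\frac1{s(s+\ell)},\qquad\text{so that}\quad\int d^3X\,K_y^2=\frac{4\pi}\ell .
$$

The map $T(\xi,z)=(\xi,z-b(\xi))$ flattens the layer and preserves volume. It satisfies $|TX-X|\le s^2/2$ and $|DT-1|\le Cs$. Let $\chi$ be a smooth radial cutoff, equal to 1 for $s\le1/4$ and to 0 for $s\ge1/2$. The *ansatz* is

$$
u_y=g+(\chi h)\circ T.\tag{10}
$$

Only the induced part $h$ is bent along with the layer, while the Coulomb field is kept exactly. This is what makes the error proportional to $\ell$.

Near $y$ we have $u_y=\phi\circ T+(g-g\circ T)$, and the gradient of the bracket is at most $C/s$. With (7) this gives $|\nabla u_y|\le CK_y$ everywhere, up to either side of $\Sigma$.

I claim that the residual $\mathcal R_y(v)=\mathcal E(u_y,v)-v(y)$ obeys

$$
|\mathcal R_y(v)|\le C\ell\int d^3X\,K_y|\nabla v|\tag{11}
$$

for all test functions. Put $\tilde v=v\circ T^{-1}$ and $\mathsf a=DT\,DT^{\mathsf T}$. Since $\int\nabla g\cdot\nabla v=v(y)$, we have $\mathcal R_y=\mathcal R'+\mathcal R''$ with

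$$
\begin{aligned}
\mathcal R'(v)&=\int\nabla(\chi h)\cdot\mathsf a\nabla\tilde v+2\ell\int_P\chi\,\nabla_P\phi\cdot\nabla_P\tilde v,\\
\mathcal R''(v)&=2\ell\int_\Sigma\nabla_\Sigma u_y\cdot\nabla_\Sigma v\,d\sigma-2\ell\int_P\chi\,\nabla_P\phi\cdot\nabla_P\tilde v .
\end{aligned}
$$

Eq. (8) with the test function $\chi\tilde v$ turns the first part into

$$
\mathcal R'=\int\nabla(\chi h)\cdot(\mathsf a-1)\nabla\tilde v+\int h\nabla\chi\cdot\nabla\tilde v-\int\tilde v\,\nabla\chi\cdot\nabla h-2\ell\int_P\tilde v\,\nabla_P\chi\cdot\nabla_P\phi .
$$

The first two terms satisfy (11) by (7) and $|\mathsf a-1|\le Cs$. In the last two terms the coefficient of $\tilde v$ is $\mathcal O(\ell)$. Since $\mathcal R'$ vanishes on constants, we may subtract from $\tilde v$ its mean over $B(0,1/2)$. Eq. (9) with $p=1$ then bounds these terms as required.

The second part has the form $\mathcal R''=2\ell\int_\Sigma\mathbf Y\cdot\nabla_\Sigma v\,d\sigma$ with a tangent field $\mathbf Y$. For $s\ge1/4$, Eq. (7) and the curvature bound give $|\mathbf Y|+|\mathrm{div}_\Sigma\mathbf Y|\le C/s^2$.

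For $s\le1/4$ the restriction of $u_y$ to $\Sigma$ is $\phi(\xi,0)+e(\xi)$, where

$$
e(\xi)=\frac1{4\pi|\xi|}\left[\left(1+\frac{b^2}{|\xi|^2}\right)^{-1/2}-1\right].
$$

The derivatives of $b^2/|\xi|^2$ of order $j=0,1,2$ are $\mathcal O(s^{2-j})$. Hence $|\nabla e|\le C$ and $|\nabla^2e|\le C/s$. With the induced metric $\gamma$ and $\mathsf c=\sqrt{\det\gamma}\,\gamma^{-1}$, the coordinate components of $\mathbf Y$ are given by

$$
\sqrt{\det\gamma}\;\mathbf Y=(\mathsf c-1)\nabla_P\phi+\mathsf c\,\nabla e,\qquad |\mathsf c-1|\le Cs^2,\quad|\nabla\mathsf c|\le Cs .
$$

Therefore $|\mathbf Y|\le C$ and $|\mathrm{div}_\Sigma\mathbf Y|\le C/s$ in this region. Both regions are covered by

$$
\frac{|\mathbf Y|}{\min(s,1)}+|\mathrm{div}_\Sigma\mathbf Y|\le CK_y .
$$

Now cover $\Sigma\setminus\{y\}$ by balls $B_i$ of bounded overlap, with centers $x_i\in\Sigma$ and radii $d_i=\frac1{10}\min(|x_i-y|,1)$. Take a subordinate partition of unity with $|\nabla_\Sigma\eta_i|\le C/d_i$. Integration by parts and (9) give

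$$
\left|\int_\Sigma\eta_i\mathbf Y\cdot\nabla_\Sigma v\,d\sigma\right|
=\left|\int_\Sigma(v-v_{B_i})\,\mathrm{div}_\Sigma(\eta_i\mathbf Y)\,d\sigma\right|
\le C\int_{B_i}K_y|\nabla v| .
$$

Summation over $i$ completes the proof of (11).

*A representation of $G$.* By (11) and the Hahn–Banach theorem there is a bulk vector field with

$$
\mathcal R_y(v)=\int d^3X\,\mathbf F_y\cdot\nabla v,\qquad|\mathbf F_y|\le C\ell K_y .\tag{12}
$$

It is square integrable, so there is a unique $w_y\in\mathcal D$ with $\mathcal E(w_y,v)=\mathcal R_y(v)$ for all $v$.

For a charge density $f$ put $u_f=\int u_yf(y)\,d\sigma(y)$, and define $w_f$ likewise. The function $u_f$ is Lipschitz and decays like $|X|^{-1}$, with gradient $\mathcal O(|X|^{-2})$. The area of $\Sigma$ grows at most cubically, so a cutoff argument shows $u_f\in\mathcal D$. By construction $Gf=u_f-w_f$. For a second density $f'$ we have

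$$
\langle f',w_f\rangle=\mathcal E(Gf',w_f)=\mathcal E(u_{f'},w_f)-\mathcal E(w_{f'},w_f).
$$

Hence $G$ has the kernel

$$
G(x,y)=u_y(x)-\int d^3X\,\mathbf F_y\cdot\nabla u_x+\int d^3X\,\mathbf F_y\cdot\nabla w_x .\tag{13}
$$

The first term differs from $\Phi(r)$ by $(\chi h)(Tx)-h(\xi',0)$, where $|\xi'|=r$. For $r\le1/4$ we have $Tx=(\xi,0)$ with $0\le r-|\xi|\le r^3$, and we use the gradient bound on $h$ in (7). For $r\ge1/4$ we use the bound on $h$ itself. In both cases

$$
|u_y(x)-\Phi(r)|\le\frac{C\ell}{r+\ell}.\tag{14}
$$

For the second term, the Cauchy–Schwarz inequality and $\int d^3X\,|X-x|^{-2}|X-y|^{-2}=\pi^3/r$ give

$$
\left|\int\mathbf F_y\cdot\nabla u_x\right|\le C\ell\int K_xK_y\le C\ell\min\left(\frac1\ell,\frac1r\right).\tag{15}
$$

*Decay of the last term.* The energy estimate alone bounds the last term in (13) by $C\ell$, without any decay in $r$. To obtain decay I use the weight

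$$
\omega(X)=\left(\frac{N+|X-y|}{N+|X-x|}\right)^2,\qquad N\ge1 .
$$

I will show that there are absolute constants $N$ and $c$ with the following property. If $\ell\le c$, $\mathbf F\in L^2$, and $w\in\mathcal D$ solves $\mathcal E(w,v)=\int\mathbf F\cdot\nabla v$ for all $v$, then

$$
\int\omega|\nabla w|^2\le C\int\omega|\mathbf F|^2 .\tag{16}
$$

Exchanging $x$ and $y$ gives the same estimate for $\omega^{-1}$.

For fixed $x,y$ the weight is bounded above and below, and $|\nabla\omega|\le4\omega/N$. In three dimensions $(N+|X-x|)^{-2}$ is a Muckenhoupt $A_1$ weight, uniformly in $N$ and $x$. A quotient of two $A_1$ weights is an $A_2$ weight. Singular integral operators are bounded on $L^2(\omega)$ with a norm controlled by the $A_2$ constant [11]. In particular, the orthogonal projection $\nabla\Delta^{-1}\mathrm{div}$ onto gradients is bounded on $L^2(\omega)$, uniformly in $N,x,y$.

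Let $\|\cdot\|$ and $\|\cdot\|_\Sigma$ be the $L^2$ norms with weight $\omega$ in the bulk and on the layer, and put

$$
A^2=\|\nabla w\|^2+2\ell\,\|\nabla_\Sigma w\|_\Sigma^2<\infty .
$$

Let $\bar w=\varrho*w$, where $\varrho$ is a smooth radial mollifier supported in the unit ball. On balls of radius 2 the weight varies only by an absolute factor. Summing (9) with $p=2$ over such balls gives

$$
\|w-\bar w\|+\|w-\bar w\|_\Sigma+\|\nabla\bar w\|+\|\nabla\bar w\|_\Sigma\le C\|\nabla w\| .\tag{17}
$$

Testing the equation for $w$ with $\varrho*v$ shows that $\nabla\bar w$ is the projection onto gradients of $\varrho*\mathbf F-2\ell\,\varrho*(\nabla_\Sigma w\,d\sigma)$. Consequently

$$
\|\nabla\bar w\|\le C\|\mathbf F\|+C\ell\,\|\nabla_\Sigma w\|_\Sigma\le C\|\mathbf F\|+C\sqrt\ell\,A .\tag{18}
$$

Next test the equation with $\omega(w-\bar w)$, which belongs to $\mathcal D$ by (17). This gives

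$$
\begin{aligned}
A^2={}&\int\omega\nabla w\cdot\nabla\bar w+2\ell\int_\Sigma\omega\nabla_\Sigma w\cdot\nabla_\Sigma\bar w+\int\mathbf F\cdot\nabla\bigl[\omega(w-\bar w)\bigr]\\
&-\int(w-\bar w)\nabla\omega\cdot\nabla w-2\ell\int_\Sigma(w-\bar w)\nabla_\Sigma\omega\cdot\nabla_\Sigma w .
\end{aligned}
$$

By (17), the terms in the first line are at most $A\|\nabla\bar w\|$, $C\sqrt\ell A^2$ and $C\|\mathbf F\|A$. The second line is at most $CA^2/N$. With (18) we find

$$
A\le C\|\mathbf F\|+C\left(\sqrt\ell+N^{-1}\right)A .
$$

Choosing $N$ large and $c$ small proves (16). From now on $N$ is fixed.

The Cauchy–Schwarz inequality, Eqs. (12) and (16), and the symmetry between $x$ and $y$ now yield

$$
\left|\int\mathbf F_y\cdot\nabla w_x\right|\le C\left(\int\omega|\mathbf F_y|^2\right)^{1/2}\left(\int\omega^{-1}|\mathbf F_x|^2\right)^{1/2}\le C\ell^2\int\omega K_y^2 .
$$

For $r\le1$ we have $\omega\le4$, and the last integral is at most $C/\ell$. For $r\ge1$, the ball $|X-y|\le r/2$ contributes at most $Cr^{-2}(\ell^{-1}+r)$. Outside this ball the integrand is at most $C|X-x|^{-2}|X-y|^{-2}$, which contributes $C/r$. Hence

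$$
\left|\int\mathbf F_y\cdot\nabla w_x\right|\le\frac{C\ell}{1+r}\le\frac{C\ell}{r+\ell}.\tag{19}
$$

Eqs. (13)–(15) and (19) prove (2).

*Distance laws.* Restoring $R$ and using the expansions of (1), with Euler's constant $\gamma_E$, we obtain

$$
\begin{aligned}
r\ll\ell:&\quad G(x,y)=\frac1{4\pi\ell}\left[-\gamma_E-\ln\frac r{2\ell}+\mathcal O\!\left(\frac r\ell+\frac\ell R\right)\right],\\
r\gg\ell:&\quad G(x,y)=\frac1{4\pi r}\left[1+\mathcal O\!\left(\frac{\ell^2}{r^2}+\frac\ell R\right)\right].
\end{aligned}
$$

The second law remains valid for $r\gg R$, where the geodesic distance along a folded layer can be far larger than $r$.

The order $\ell/R$ cannot be improved, and deviations of both signs occur. Consider first the stack of planes $z=nR$. Matching the Fourier components across the planes gives

$$
G_n(k)=\frac{\sinh kR}{2k\sinh qR}\,e^{-q|n|R},\qquad\cosh qR=\cosh kR+\ell k\sinh kR .
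$$

Here $q\ge k$, and $q/k\to\sqrt{1+2\ell/R}$ as $k\to0$. For two points on a common normal with $r=nR$, dominated convergence gives

$$
\frac{G}{\Phi(r)}=\frac1{4\pi\Phi(r)}\int_0^\infty dk\,\frac{\sinh kR}{\sinh qR}\,e^{-qr}\;\longrightarrow\;\frac1{1+2\ell/R}\qquad(n\to\infty).
$$

Consider next a sphere of radius $a$, which is regular at scale $a/2$. A uniform charge has a constant potential on the sphere, so the mean of $G$ is exactly $1/4\pi a$. The area within chord distance $r\le2a$ of a point is $\pi r^2$. By (6), the mean of $\Phi$ is

$$
\frac1{8\pi a^2}\int_0^\infty d\tau\,e^{-\tau}\left(\sqrt{4a^2+\ell^2\tau^2}-\ell\tau\right)=\frac1{4\pi a}\left[1-\frac\ell{2a}+\mathcal O\!\left(\frac{\ell^2}{a^2}\right)\right].\tag{20}
$$

## 4 The Green's function for layers of arbitrary curvature

I now drop all restrictions on $R$ and $\ell$. Eq. (20) shows that (3) fails on a sphere, so the mean curvature must enter. Let $\boldsymbol\kappa=\Delta_\Sigma X$ be the mean curvature vector, whose length is the modulus of the sum of the principal curvatures.

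The Hermitian Cartesian momentum on a surface is $\mathbf p=-\mathrm i\hbar(\nabla_\Sigma+\boldsymbol\kappa/2)$ [12]. Forming the layer term with $|\mathbf p\psi|^2$ replaces (4) by

$$
\mathcal E_\kappa(v,v)=\int d^3X\,|\nabla v|^2+2\ell\,\bigl\|\sqrt L\,v\bigr\|_{L^2(\Sigma)}^2,\qquad L=-\Delta_\Sigma+\tfrac14|\boldsymbol\kappa|^2 ,\tag{21}
$$

where $L$ denotes the Friedrichs extension. Let $G_\kappa$ be the corresponding Green's function. On minimal surfaces $G_\kappa=G$. I will prove that on *every* layer and for every $f\ge0$

$$
\langle f,G_\kappa f\rangle\le\Phi[f]\equiv\iint\Phi(|x-y|)f(x)f(y)\,d\sigma\,d\sigma .\tag{22}
$$

The method is Thomson's principle: any way of conducting the flux of $f$ through layer and bulk gives an upper bound on its energy. I choose the charge which passes into the bulk by the *ansatz*

$$
\nu=\bigl(1+\ell\sqrt L\bigr)^{-1}f,\tag{23}
$$

which is exact on the plane.

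Let $p_t(x,y)\ge0$ be the kernel of $e^{-tL}$. We have

$$
\frac1{1+\ell\sqrt\lambda}=\int_0^\infty dt\,m(t)\,e^{-\lambda t},\qquad
m(t)=\int_0^\infty d\tau\,e^{-\tau}\frac{\ell\tau}{\sqrt{4\pi t^3}}\,e^{-\ell^2\tau^2/4t}>0 .
$$

Hence $\nu=\int dt\,m(t)e^{-tL}f\ge0$. For a test function $v$, Eq. (23) gives $\langle f,v\rangle=\langle\nu,v\rangle+\ell\langle\nu,\sqrt Lv\rangle$. The first term is bounded in modulus by $I[\nu]^{1/2}\|\nabla v\|_{L^2(\mathbb R^3)}$, where

$$
I[\nu]=\iint\frac{\nu(x)\nu(y)}{4\pi|x-y|}\,d\sigma\,d\sigma
$$

is the Coulomb energy. The Cauchy–Schwarz inequality and (5) therefore yield

$$
\langle f,G_\kappa f\rangle\le I[\nu]+\frac\ell2\langle\nu,\nu\rangle .\tag{24}
$$

Both terms can be compared with the planar heat kernel $q_t(r)=e^{-r^2/4t}/4\pi t$. For $x,y\in\Sigma$, with derivatives acting on $x$,

$$
\Delta_\Sigma|x-y|^2=4+2(x-y)\cdot\boldsymbol\kappa,\qquad
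\bigl|\nabla_\Sigma|x-y|^2\bigr|^2=4|x-y|^2-4\bigl|(x-y)^\perp\bigr|^2,
$$

where $\perp$ denotes the normal component at $x$. It follows that

$$
(\partial_t+L)\,q_t(|x-y|)=\left|\frac{(x-y)^\perp}{2t}+\frac{\boldsymbol\kappa}2\right|^2q_t(|x-y|)\ge0 .\tag{25}
$$

For $\boldsymbol\kappa=0$ this is the comparison of Cheng, Li and Yau [10]. The completed square is familiar from Huisken's monotonicity formula [13].

The heat semigroup lies below every nonnegative supersolution with the same initial values, by the maximum principle on an exhaustion of $\Sigma$. Since $q_t(|\cdot-y|)\to\delta_y$ on $\Sigma$ as $t\to0$, Eq. (25) implies

$$
p_t(x,y)\le q_t(|x-y|),\qquad\int_\Sigma d\sigma(x')\,p_t(x,x')\,q_s(|x'-y|)\le q_{s+t}(|x-y|).\tag{26}
$$

The Coulomb kernel is a positive superposition of the same planar kernels:

$$
\frac1{4\pi r}=\int_0^\infty\frac{ds}{\sqrt{4\pi s}}\,q_s(r).
$$

Let $Q_t$ be the operator on $\Sigma$ with kernel $q_t(|x-y|)$. Apply the second inequality of (26) to each factor $\nu$ in $I[\nu]$, and the first inequality to $\langle\nu,\nu\rangle$. All integrands are nonnegative, and we find

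$$
\begin{aligned}
I[\nu]&\le\iiint ds\,dt\,dt'\,\frac{m(t)m(t')}{\sqrt{4\pi s}}\,\langle f,Q_{s+t+t'}f\rangle,\\
\langle\nu,\nu\rangle&=\iint dt\,dt'\,m(t)m(t')\,\langle f,e^{-(t+t')L}f\rangle\le\iint dt\,dt'\,m(t)m(t')\,\langle f,Q_{t+t'}f\rangle .
\end{aligned}\tag{27}
$$

The right-hand side of (24) is thus bounded by the energy of $f$ for a kernel which depends only on $|x-y|$. The planar Fourier transform of $q_t$ is $e^{-tk^2}$, so that of this kernel is

$$
\frac1{(1+\ell k)^2}\left(\frac1{2k}+\frac\ell2\right)=\frac1{2k(1+\ell k)} .
$$

The kernel is therefore exactly $\Phi$. This proves (22), and with it (3).

*The case of equality.* On the plane, (22) is an equality for every $f$. Conversely, let $\Sigma$ be connected and suppose that equality holds for some nonzero $f\ge0$. By (27), $\langle f,(Q_t-e^{-tL})f\rangle=0$ for almost every $t$.

The nonnegative supersolution $Q_tf-e^{-tL}f$ then has zeros at arbitrarily late times, and it vanishes identically by the strong maximum principle. By (25), a point $y$ in the essential support of $f$ satisfies $(x-y)^\perp=-t\boldsymbol\kappa(x)$ for all $x\in\Sigma$ and all $t>0$. Hence $(x-y)^\perp=0$, and $\Sigma$ is invariant under dilations about $y$. Since $\Sigma$ is smooth at $y$, it is a plane.

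*Distance laws on minimal layers.* Suppose that $\Sigma$ is minimal and has area at most $\Theta\pi s^2$ in every ball of radius $s$. For example, $\Theta=2$ for catenoids of any neck size. Let $f$ be the uniform unit charge on $\Sigma\cap B(y,r)$, with $y\in\Sigma$. Then for all $r$ and $\ell$

$$
\frac1{4\pi\Theta\ell}\ln\left(1+\frac{\Theta\ell}r\right)\le\langle f,Gf\rangle\le2\,\Phi\!\left(\frac r{\sqrt\Theta}\right).\tag{28}
$$

For the upper bound, the monotonicity formula for minimal surfaces shows that $f$ is spread over an area of at least $\pi r^2$. The charge within distance $s$ of any point is therefore at most $\min(1,\Theta s^2/r^2)$. Since $\Phi$ decreases, $\Phi[f]$ is at most the mean of $\Phi$ over a planar disc of radius $r/\sqrt\Theta$. Since $s\Phi(s)$ increases, this mean is at most $2\Phi(r/\sqrt\Theta)$. Now apply (22).

For the lower bound, insert into (5) the radial function

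$$
v=\int_{\max(s,r)}^\infty\frac{dt}{4\pi t(t+\Theta\ell)},\qquad s=|X-y| .
$$

Integration of $\Delta_\Sigma s^2=4$ gives $\int_{\Sigma\cap\partial B(y,s)}|\nabla_\Sigma s|\le2\pi\Theta s$ for almost every $s$. The coarea formula then yields $\mathcal E(v,v)\le v(y)=\langle f,v\rangle$. Hence $\langle f,Gf\rangle\ge v(y)$, which is the left-hand side of (28).

Both sides of (28) are of order $\ell^{-1}\ln(\ell/r)$ for $r\ll\ell$ and of order $1/r$ for $r\gg\ell$. The interpolation therefore persists, with constants depending only on $\Theta$, even when the radius of curvature is far smaller than $\ell$.

*Layer potentials.* Eq. (22) also controls binding on an arbitrary layer. Add to the Hamiltonian (21) an attractive layer potential $-(\hbar^2/2M)W$, with $W\ge0$ bounded, and suppose that

$$
\sup_{x\in\Sigma}\int_\Sigma d\sigma(y)\,\Phi(|x-y|)\,W(y)\le1 .
$$

For a test function $v$ and $f=W|v|$, the inequality $2|v(x)v(y)|\le v(x)^2+v(y)^2$ gives $\Phi[f]\le\langle v,Wv\rangle$. By (5) and (22),

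$$
\langle v,Wv\rangle^2\le\mathcal E_\kappa(v,v)\,\langle v,Wv\rangle .
$$

The Hamiltonian is therefore nonnegative and has no bound state of negative energy.

## 5 Summary

The interpolation between two-dimensional and three-dimensional correlations found in [1] does not depend on the symmetry of the plane. On every layer which is regular at a scale $R\ge\ell/c$, the planar Green's function of the chord distance is correct at all separations, up to a relative error of order $\ell/R$. Stacks of planes and spheres show that this order is optimal. I have not computed the absolute constants.

Beyond the regime of weak curvature, the planar Green's function remains a sharp upper bound for the energy of positive charges. This holds on all minimal layers, and on all layers with the kinetic term (21). The plane is the only connected extremal layer. On minimal layers with quadratic area growth, the bound leads to the two-sided distance law (28).

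Eq. (3) compares energies, and it does not by itself imply the pointwise inequality $G(x,y)\le\Phi(|x-y|)$. Whether that holds on every minimal layer remains open.

## References

[1] R. Dick, Int. J. Theor. Phys. **42** (2003) 569, cond-mat/0204534.

[2] J. Pearl, Appl. Phys. Lett. **5** (1964) 65.

[3] N. S. Rytova, *Screened potential of a point charge in a thin film* (1967), English translation arXiv:1806.00976.

[4] L. V. Keldysh, JETP Lett. **29** (1979) 658.

[5] R. Dick, *Dimensionally hybrid Green's functions and density of states for interfaces*, arXiv:0707.1901.

[6] A. Galiautdinov, *Anisotropic Keldysh interaction*, arXiv:1904.01553.

[7] H. Pham Huy and E. Sanchez-Palencia, J. Math. Anal. Appl. **47** (1974) 284.

[8] V. Maz'ya and A. Movchan, *Uniform asymptotic formulae for Green's functions in singularly perturbed domains*, math/0601707.

[9] G. David, S. Decio, M. Engelstein, M. Filoche, S. Mayboroda and M. Michetti, *Robin Green function estimates and a model of mammalian lungs*, arXiv:2507.13168.

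[10] S.-Y. Cheng, P. Li and S.-T. Yau, Amer. J. Math. **106** (1984) 1033.

[11] R. R. Coifman and C. Fefferman, Studia Math. **51** (1974) 241; E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993, Ch. V.

[12] Q. H. Liu, C. L. Tong and M. M. Lai, *Constraint induced mean curvature dependence of Cartesian momentum operators*, arXiv:0910.0769.

[13] G. Huisken, J. Differential Geom. **31** (1990) 285.
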